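\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CU{{\mathcal U}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBR{{\mathbb R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{Primary 52C35; Secondary 05B35, 06A07, 14N20, 32S22}

\begin{document}

\title{Chambers and Freeness of real nice Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nice arrangement, factored arrangement, free arrangement,
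poset of regions, addition-deletion}

\begin{abstract}
Let $\CA$ be a real hyperplane arrangement with a nice partition in the sense
of Terao. We show that, for a suitable base chamber, counting separating
hyperplanes block by block is a bijection from the chambers of $\CA$ onto a
box of integer vectors, and that the poset of regions is a lattice.
Jambu and Paris obtained the lattice property and the resulting product formula
for inductive factorizations. We prove both for all nice partitions.

We then address Terao's question whether nice arrangements are free.
We prove that a real nice arrangement of arbitrary rank is free if its
localizations of rank three satisfy a Ceva condition. This condition can fail
only in a localization with block sizes $1,a,b$, where $3\le a\le b\le a+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a central arrangement of rank $\ell$ over a field $\BBK$, with
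intersection lattice $L(\CA)$. A partition $\pi$ of $\CA$ is \emph{nice} if
hyperplanes taken from distinct blocks are always linearly independent, and if
every non-empty localization of $\CA$ meets some block in exactly one
hyperplane. Terao \cite{terao:factored} proved that the nice partitions are
those which decompose the Orlik-Solomon algebra of $\CA$ as a tensor product.
A nice partition $\pi = (\pi_1,\ldots,\pi_\ell)$ therefore splits the
Poincar\'e polynomial:
\begin{equation}
\label{eq:poincare}
\pi(\CA,t) = \prod_{i=1}^\ell (1 + a_i t), \qquad a_i := |\pi_i|.
\end{equation}
Free arrangements satisfy a formula of the same shape, and Terao asked whether
nice arrangements are free. An example of Ziegler \cite[Ex.\ 4.1]{ziegler}
shows that this fails in characteristic $3$.

Most of what is known in the positive direction requires an inductive
structure. Jambu and Paris \cite{jambuparis} introduced inductive
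factorizations and showed that they imply freeness. Over $\BBR$ they also
showed that an inductive factorization gives a base chamber whose poset of
regions is a lattice, with rank generating function
$\prod_i(1+t+\cdots+t^{a_i})$. This extends the theorem of Bj\"orner, Edelman
and Ziegler \cite{bez} on supersolvable arrangements. Hoge and R\"ohrle
\cite{hogeroehrle} proved addition-deletion theorems for nice partitions which
make it practical to construct inductive factorizations. Recently Liang, Wang
and Zhou \cite{lwz} proved that every nice partition of a signed-graphic
arrangement is inductive, and so obtained freeness and the statements on regions
for that class.

For real arrangements that are only assumed to be nice, Paris \cite{paris}
proved the $K(\pi,1)$ property in rank $3$. That theorem does not extend to
higher rank \cite{restrictions}. Our first result shows that the theorems on
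regions do extend, to every real nice arrangement of every rank. For chambers
$B$ and $C$, let $S(B,C)$ be the set of hyperplanes separating them. The
\emph{poset of regions} $P(\CA,B)$ orders the chambers $C$ by inclusion of the
sets $S(B,C)$.

\begin{theorem}
\label{thm:chambers}
Let $\pi = (\pi_1,\ldots,\pi_\ell)$ be a nice partition of a real arrangement
$\CA$. Then there is a chamber $B$ with the following properties.
\begin{itemize}
\item[(i)] The map
$C \mapsto (|S(B,C)\cap\pi_1|,\ldots,|S(B,C)\cap\pi_\ell|)$
is a bijection from the set of chambers onto
$\prod_{i=1}^\ell\{0,1,\ldots,a_i\}$. In particular,
\[
\sum_C t^{|S(B,C)|} = \prod_{i=1}^\ell (1+t+\cdots+t^{a_i}).
\]
\item[(ii)] The poset $P(\CA,B)$ is a lattice.
\end{itemize}
\end{theorem}

Our second result concerns Terao's question. If $H \ne H'$ belong to the same
block, then exactly one hyperplane outside that block contains $H\cap H'$.
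We denote it by $K(H,H')$. We say that $\pi$ satisfies the
\emph{Ceva condition} if, for any three linearly independent hyperplanes
$H,H',H''$ of one block, the hyperplanes
\[
K(H,H'),\quad K(H,H''),\quad K(H',H'')
\]
are linearly dependent. In the projective plane, this says that three cevians
of the triangle $HH'H''$ are concurrent. The condition depends only on $L(\CA)$
and $\pi$, and it involves only localizations of rank $3$.

\begin{theorem}
\label{thm:free}
Let $\CA$ be a real arrangement with a nice partition satisfying the Ceva
condition. Then $\CA$ is free, and its non-zero exponents are the block sizes.
The same holds for every arrangement, over any field, whose intersection lattice
is isomorphic to $L(\CA)$.
\end{theorem}

The partition attached to a maximal modular chain satisfies the Ceva condition,
and so do many others, see Example \ref{ex:ring}. In fact there is little room
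for the condition to fail.

\begin{theorem}
\label{thm:rank3}
Let $\pi$ be a nice partition of a real arrangement of rank $3$, with block
sizes $1 \le a \le b$. If $\pi$ violates the Ceva condition, then
$3\le a\le b\le a+2$.
\end{theorem}

Together, the last two theorems give a criterion that does not mention the
partition.

\begin{corollary}
\label{cor:free}
A real nice arrangement is free unless it has a localization of rank $3$ with
Poincar\'e polynomial $(1+t)(1+at)(1+bt)$, where $3\le a\le b\le a+2$.
In particular, every nice subarrangement of a Weyl arrangement of type $A_n$,
$D_n$, $E_6$, $E_7$ or $E_8$ is free.
\end{corollary}

Theorem \ref{thm:chambers} is unconditional. In contrast, we do not answer
Terao's question in full, even over $\BBR$: the Ceva condition can fail
(Example \ref{ex:notceva}), and we do not treat complex arrangements.
Remark \ref{rem:open} states what is missing in the real case.

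The proofs start from a sign rule. The defining forms of a real nice
arrangement can be chosen so that all determinants formed from one hyperplane
per block have the same sign (Proposition \ref{prop:signs}). This is the
condition defining the block $P$-matrices of Cottle and Dantzig
\cite{cottledantzig}, and our use of it to locate chambers is close to the
slicing theorem for well-separated sets in \cite{bhj}. The planar step in its
proof adapts Motzkin's descent argument for the Motzkin-Rabin theorem, see
\cite{borweinmoser}. For freeness we use an addition theorem that needs no
hypothesis on the freeness of the restriction. It remains to find a hyperplane
that can be deleted. A sumset inequality shows that the blocks in question are
affine images of one another apart from a few hyperplanes, and that these
hyperplanes pass through a common centre. We find the required hyperplane in
the localization at this centre.

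Section \ref{sec:prelim} collects the results we quote. In Section
\ref{sec:chambers} we prove the sign rule and Theorem \ref{thm:chambers}.
Section \ref{sec:free} contains the proofs of Theorems \ref{thm:free} and
\ref{thm:rank3}, followed by examples. Our general reference is
\cite{orlikterao}.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Nice Arrangements}

All arrangements are central. We write $V$ for the ambient space and
$\alpha_H\in V^*$ for a defining form of $H$. For a subspace or a vector $X$,
let $\CA_X$ be the set of hyperplanes of $\CA$ containing $X$. These sets are the
\emph{localizations} of $\CA$. Equivalently, a localization consists of all
$H\in\CA$ for which $\alpha_H$ lies in a given subspace of $V^*$.
We pass to essential arrangements without comment, so that $\dim V=\ell$.
For $H_0\in\CA$, the associated triple is $(\CA,\CA',\CA'')$, where
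$\CA'=\CA\setminus\{H_0\}$ and $\CA''=\{H\cap H_0\mid H\in\CA'\}$.

A partition $\pi$ of $\CA$ induces partitions $\pi_X$ of $\CA_X$ and $\pi'$ of
$\CA'$, in which empty blocks are omitted. Besides \eqref{eq:poincare}, we use
the following facts from \cite{terao:factored}, see also
\cite[\S 2]{hogeroehrle}.

\begin{proposition}
\label{prop:basic}
Let $\pi$ be nice for $\CA$. Then $\pi_X$ is nice for every localization
$\CA_X$, and the number of its blocks is the rank of $\CA_X$.
\end{proposition}

Thus a localization of rank $2$ meets exactly two blocks, at least one of them
in a single hyperplane. This justifies the definition of $K(H,H')$ in the
introduction. Note also that a nice partition of a non-empty arrangement has a
singleton block.

\begin{defn}
\label{def:safe}
Let $\pi$ be nice for $\CA$.
\begin{itemize}
\item[(i)] A pair $H\ne H'$ in one block \emph{points to} $K(H,H')$.
We write $i\to j$ if some pair in $\pi_i$ points to a member of $\pi_j$.
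\item[(ii)] A set $J$ of indices is \emph{closed} if $i\in J$ and $i\to j$
imply $j\in J$. We put $\pi_J := \bigcup_{j\in J}\pi_j$.
\item[(iii)] Following \cite{lwz}, a hyperplane is \emph{safe} if no pair points
to it.
\end{itemize}
\end{defn}

Suppose $H_0\in\pi_i$ is safe. Then every $Y\in\CA''$ lies in exactly one
hyperplane of $\CA\setminus\pi_i$. Hence
\begin{equation}
\label{eq:safe}
|\CA''| = |\CA| - a_i .
\end{equation}
So safety amounts to the bijectivity of the restriction map in
\cite{hogeroehrle}.

\subsection{Free Arrangements}

Let $S=S(V^*)$, and let $D(\CA)$ be the $S$-module of derivations $\theta$ with
$\theta(\alpha_H)\in\alpha_HS$ for all $H\in\CA$. The arrangement is \emph{free}
if this module is free. Freeness is unaffected by extension of the field, and it
passes to localizations \cite[Thm.\ 4.37]{orlikterao}. By Saito's criterion
\cite[Thm.\ 4.19]{orlikterao}, $\ell$ members of $D(\CA)$ form a basis if and
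only if their determinant is a non-zero scalar multiple of $\prod_H\alpha_H$.
By Terao's factorization theorem \cite[Thm.\ 4.137]{orlikterao} and
\eqref{eq:poincare}, the exponents of an essential arrangement which is both free
and nice are the block sizes.

\subsection{Real Arrangements}

A real arrangement has $\pi(\CA,1)$ chambers \cite{zaslavsky}. The poset
$P(\CA,B)$ has least element $B$ and greatest element $-B$, and $C\mapsto -C$
reverses its order. Its covering relations join adjacent chambers
\cite{edelman}. We need the following criterion \cite[Lem.\ 2.1]{bez}.

\begin{lemma}
\label{lem:bez}
A finite poset with a least and a greatest element is a lattice if any two
elements which cover a common element have a join.
\end{lemma}

We also use Ungar's theorem \cite{ungar} in its combinatorial form. A
\emph{move} on a permutation reverses one or more disjoint increasing substrings.

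\begin{theorem}
\label{thm:ungar}
A sequence of at least two moves which transforms $1,2,\ldots,n$ into
$n,\ldots,2,1$ has at least $2\lfloor n/2\rfloor$ moves.
\end{theorem}

\section{Chambers of nice Arrangements}
\label{sec:chambers}

Throughout this section, $\CA$ is an essential real arrangement of rank
$\ell\ge1$ and $\pi$ is nice for $\CA$.

\subsection{Coherent Signs}

For a pair $H\ne H'$ in one block we have
\begin{equation}
\label{eq:pair}
\alpha_{K(H,H')} = \lambda\alpha_H-\lambda'\alpha_{H'}
\quad\text{with } \lambda\lambda'\ne0 .
\end{equation}
We call the pair \emph{coherent} if $\lambda\lambda'>0$. This does not depend on
the choice of $\alpha_{K(H,H')}$. Changing the sign of $\alpha_H$ reverses the
status of all pairs containing $H$.

\begin{lemma}
\label{lem:coherent}
The defining forms can be chosen so that all pairs are coherent.
\end{lemma}

\begin{proof}
Fix one member of a block, and choose the signs of the others so that each forms
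a coherent pair with it. The parity of the number of incoherent pairs in a triple
does not depend on the signs. So it suffices to show that every triple in a block
admits some coherent choice of signs.

If the triple has rank $2$, its three pairs point to the same hyperplane $K$.
We may then take forms $\beta+c\alpha_K$ with a common $\beta$, and these are
coherent.

If the triple has rank $3$, we localize and assume $\ell=3$. Call its block red,
let $\{H_0\}$ be a singleton block, and call the third block blue. We work in the
affine plane $\alpha_{H_0}=1$. There every red line meets every blue line. A point
on two lines of one colour lies on exactly one line of the other colour.

Call a triangle \emph{bad} if two of its sides lie on lines of one colour, its
base lies on a line $L$ of the other colour, and a line $K$ of the colour of $L$
joins the apex to an interior point $p$ of the base. Suppose there is a bad
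triangle. The line $K$ cuts it into two triangles with a vertex at $p$. Since $K$
and $L$ have the same colour, a line of the other colour passes through $p$. This
line enters the interior of one of the two smaller triangles, which is therefore
bad, with apex $p$. As there are only finitely many triangles, no bad triangle
exists.

Now fix a blue line $L$, and choose the red forms so that they all increase along
$L$ in the same direction. Let $H\ne H'$ be red. If they are parallel, the pair
points to $H_0$ and is coherent. If they meet on $L$, the pair points to $L$ and
is coherent. Otherwise $H,H',L$ bound a triangle, and $\alpha_H\alpha_{H'}<0$ on
the interior of its base. If the pair were incoherent, the blue line $K(H,H')$
would meet the interior of the base, and the triangle would be bad.
\end{proof}

For the rest of the section we fix such a \emph{coherent} choice of forms. It
restricts to a coherent choice on every localization. For $H\ne H'$ in one block,
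\eqref{eq:pair} gives the following at once.
\begin{equation}
\label{eq:separate}
\begin{split}
&\text{If } \alpha_H(x)=\alpha_{H'}(y)=0 \text{ and }
\alpha_H(y)\,\alpha_{H'}(x)>0,\\
&\text{then } K(H,H') \text{ strictly separates $x$ from $y$.}
\end{split}
\end{equation}
In particular, among the walls of a chamber, each block has at most one whose
form is positive on the chamber, and at most one whose form is negative.

\begin{proposition}
\label{prop:signs}
For every non-zero $v\in V$ there is a block $\pi_j$ such that the numbers
$\alpha_H(v)$, for $H\in\pi_j$, are all positive or all negative.
\end{proposition}

\begin{proof}
We argue by induction on $\ell$, the case $\ell=1$ being clear.

First suppose that $v$ spans an element of $L(\CA)$. By Proposition
\ref{prop:basic}, $\CA_v$ misses exactly one block $\pi_j$, and we must show that
the forms in $\pi_j$ have the same sign at $v$. We may assume that $a_j\ge2$.
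Let $\{H_0\}$ be a singleton block; then $v\in H_0$. Choose a member of $\CA_v$
in each block other than $\pi_j$ and $\{H_0\}$, and let $Y$ be the intersection of
the chosen hyperplanes. Then $\Lambda:=Y\cap\{\alpha_{H_0}=1\}$ is an affine line
with direction $v$, and every member of $\pi_j$ meets it in one point.

Call $p\in\Lambda$ a \emph{vertex} if $\CA_p\ne\CA_Y$. For a vertex $p$, the
localization $\CA_p$ has rank $\ell-1$ and does not contain $H_0$, so it meets
$\pi_j$. The hyperplanes chosen above lie in $\CA_p$, vanish at $v$, and represent
all the other blocks of $\pi_p$. So the induction hypothesis, applied to $\CA_p$,
shows that the members of $\pi_j$ through $p$ have the same sign at $v$.

Let $p,p'$ be consecutive vertices, and let $H\ni p$ and $H'\ni p'$ belong to
$\pi_j$. If $\alpha_H(v)$ and $\alpha_{H'}(v)$ had opposite signs, then
$\alpha_H(p')\alpha_{H'}(p)>0$. By \eqref{eq:separate}, the hyperplane $K(H,H')$
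would produce a vertex between $p$ and $p'$. Hence all forms in $\pi_j$ have the
same sign at $v$.

Next consider the determinants $\det(\alpha_{H_1},\ldots,\alpha_{H_\ell})$ with
$H_i\in\pi_i$. Replacing $H_j$ by $H_j'\in\pi_j$ multiplies such a determinant by
$\alpha_{H_j'}(v)/\alpha_{H_j}(v)$, where $v$ spans $\bigcap_{i\ne j}H_i$. We have
just seen that this ratio is positive. So all these determinants have the same
sign. By multilinearity, if $\beta_i$ is a convex combination of the forms in
$\pi_i$ for each $i$, then $\beta_1,\ldots,\beta_\ell$ is a basis of $V^*$. If the
proposition failed for some $v\ne0$, we could choose every $\beta_i$ to vanish at
$v$, a contradiction.
\end{proof}

\subsection{Counting Chambers}

For a chamber $C$, put
\[
S(C):=\{H\in\CA\mid \alpha_H>0 \text{ on } C\}
\quad\text{and}\quad
n(C):=(|S(C)\cap\pi_i|)_{1\le i\le\ell}.
\]
For $x\in V$, let $g_{i,1}(x)\ge\cdots\ge g_{i,a_i}(x)$ be the numbers
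$\alpha_H(x)$, $H\in\pi_i$, in decreasing order. We also put $g_{i,0}:=1$ and
$g_{i,a_i+1}:=-1$.

\begin{lemma}
\label{lem:solve}
Let $k\in\prod_i\{0,\ldots,a_i\}$ and $\tau\in(0,1)^\ell$. The system
\begin{equation}
\label{eq:system}
(1-\tau_i)\,g_{i,k_i}(x)+\tau_i\,g_{i,k_i+1}(x)=0 \qquad (1\le i\le\ell)
\end{equation}
has a unique solution $x$, and $x$ lies in a chamber $C$ with $n(C)=k$.
\end{lemma}

\begin{proof}
We write the $i$-th equation as $G_i(x)=y_i$, as follows.
\begin{itemize}
\item If $0<k_i<a_i$, then $G_i$ is the left side of \eqref{eq:system} and
$y_i=0$.
\item If $k_i=0$, then $G_i=g_{i,1}$ and $y_i=-(1-\tau_i)/\tau_i$.
\item If $k_i=a_i$, then $G_i=g_{i,a_i}$ and $y_i=\tau_i/(1-\tau_i)$.
\end{itemize}
The map $G=(G_1,\ldots,G_\ell):V\to\BBR^\ell$ is continuous and positively
homogeneous. Let $x\ne x'$. By Proposition \ref{prop:signs}, after interchanging
$x$ and $x'$ if necessary, there is a block $\pi_j$ with
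$\alpha_H(x)>\alpha_H(x')$ for all $H\in\pi_j$. Then $G_j(x)>G_j(x')$, so $G$ is
injective. By invariance of domain, its image is a neighbourhood of $0$. The image
is also a cone, so $G$ is bijective.

Let $x$ be the solution. For each $i$ there are two possibilities. Either
$g_{i,k_i}(x)>0>g_{i,k_i+1}(x)$, and then no member of $\pi_i$ contains $x$ and
exactly $k_i$ of them are positive at $x$. Or $0<k_i<a_i$ and both numbers vanish,
and then at least two members of $\pi_i$ contain $x$. So $\pi_x$ has no singleton
block. As $\pi$ is nice, $\CA_x$ is empty, and the first possibility occurs for
every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chambers}(i)]
By Lemma \ref{lem:solve}, $n$ maps the set of chambers onto
$\prod_i\{0,\ldots,a_i\}$. Both sets have $\prod_i(1+a_i)$ elements by
\eqref{eq:poincare}, so $n$ is bijective. Let $B$ be the chamber with $n(B)=0$.
Then $S(B,C)=S(C)$ for all $C$, and the assertion follows.
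\end{proof}

\subsection{The Lattice of Regions}

We keep this base chamber $B$, on which all forms are negative, and we fix a
singleton block $\{H_0\}$. A wall of a chamber $D$ is a \emph{lower wall} if it
belongs to $S(D)$.

\begin{lemma}
\label{lem:walls}
Let $H,H'$ be distinct lower walls of a chamber $D$, both different from $H_0$.
Then $\overline D\cap H\cap H'$ contains a non-zero vector.
\end{lemma}

\begin{proof}
By \eqref{eq:separate}, we have $H\in\pi_i$ and $H'\in\pi_j$ with $i\ne j$. Put
$k=n(D)$, so that $k_i,k_j\ge1$. For $0<\varepsilon\le 1/2$, let $x_\varepsilon$
solve \eqref{eq:system} with $\tau_i=\tau_j=\varepsilon$ and all other $\tau_m$
equal to $1/2$. Since $n$ is injective, $x_\varepsilon\in D$. Also
$\alpha_{H_0}(x_\varepsilon)=\pm1$.

In the notation of the previous proof, $|y_m|\le1$ for all $m$. By Proposition
\ref{prop:signs} and compactness, there is a $c>0$ such that for every $x$ some
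block has all its forms of one sign and of absolute value at least $c\|x\|$ at
$x$. Hence $\|x_\varepsilon\|\le1/c$. Let $x$ be a limit point of the
$x_\varepsilon$ as $\varepsilon\to0$. Then $x\in\overline D$, $x\ne0$, and
$g_{i,k_i}(x)=g_{j,k_j}(x)=0$.

So $x$ lies on some $H_1\in S(D)\cap\pi_i$. Suppose that $x\notin H$. Take $y$ in
the relative interior of the facet $\overline D\cap H$. Then $\alpha_H(x)$ and
$\alpha_{H_1}(y)$ are positive. By \eqref{eq:separate}, $K(H,H_1)$ strictly
separates two points of $\overline D$, which is impossible. Thus $x\in H$, and
likewise $x\in H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chambers}(ii)]
We prove by induction on the rank that $P(\CA,B)$ is a lattice for every coherent
choice of forms. We first establish the following claim.
\begin{itemize}
\item[$(*)$] If $D$ covers $D_1$ and $D_2$ across walls different from $H_0$, then
$D_1$ and $D_2$ have a meet.
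\end{itemize}
Take $x\ne0$ as in Lemma \ref{lem:walls}. The chambers whose closure contains $x$
agree with $D$ on $\CA\setminus\CA_x$. They include $D_1$ and $D_2$, and they form
a subposet isomorphic to the poset of regions of $\CA_x$ based at its negative
chamber. This is a lattice by induction. Let $E$ be the meet of $D_1$ and $D_2$ in
it. For any chamber $F\le D_1,D_2$, let $F'$ be the chamber which agrees with $F$
on $\CA_x$ and with $D$ elsewhere. Then $F\le F'\le D_1,D_2$, and so $F\le F'\le E$.
This proves $(*)$.

By Lemma \ref{lem:bez}, it suffices to find a join for any two chambers $C_1,C_2$
which cover a chamber $C$. If neither is separated from $C$ by $H_0$, we apply
$(*)$ to $-C$. Otherwise $H_0\in S(C_1)\cup S(C_2)$. Let $\CU$ be the set of common
upper bounds of $C_1$ and $C_2$. It contains $-B$, and it consists of the chambers
in the convex cone where all forms of $S(C_1)\cup S(C_2)$ are positive. So $\CU$ is
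connected under adjacency, and $H_0$ separates no two of its members.

If $D\in\CU$ covers $D_1,D_2\in\CU$, then $D_1\wedge D_2$ exists by $(*)$, and it
belongs to $\CU$. Since $\CU$ is an upper set, it follows by induction on $|S(D)|$
that each $D\in\CU$ lies above exactly one minimal element of $\CU$. (This is
Newman's diamond argument.) Adjacent members of $\CU$ are comparable, so they lie
above the same minimal element. By connectedness, $\CU$ has a least element, which
is the required join.
\end{proof}

\subsection{Closed Sets of Blocks}

The next result is the only consequence of this section needed for Theorem
\ref{thm:free}.

\begin{proposition}
\label{prop:closed}
If $J$ is closed, then $\pi_J$ is a localization of $\CA$ of rank $|J|$.
\end{proposition}

\begin{proof}
All forms are positive on $-B$. This chamber has at least $\ell$ walls, and by
\eqref{eq:separate} it has at most one in each block. So it is simplicial, with
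walls $W_i\in\pi_i$. Every $\alpha_H$ is a non-negative combination of the basis
$\alpha_{W_1},\ldots,\alpha_{W_\ell}$.

Let $H\in\pi_i\setminus\{W_i\}$ and $K=K(H,W_i)$. By coherence, one of $\alpha_H$
and $\alpha_{W_i}$ is a positive combination of the other and $\alpha_K$. This
cannot be the basis vector $\alpha_{W_i}$. Hence
\begin{equation}
\label{eq:root}
\alpha_H=\lambda\alpha_{W_i}+\mu\alpha_K \quad\text{with }\lambda,\mu>0 .
\end{equation}

Let $m\notin J$, and suppose that $\alpha_{W_m}$ occurs in the form of some member
of $\pi_J$. Scale all such forms so that its coefficient is $1$, and choose
$H\in\pi_i$, $i\in J$, among them with the least sum of coefficients. Then
$H\ne W_i$. In \eqref{eq:root} we have $K\in\pi_J$, since $J$ is closed. The
coefficient of $\alpha_{W_m}$ in $\mu\alpha_K$ is $1$, and the sum of the
coefficients is smaller than for $\alpha_H$. This is a contradiction.

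So the forms of $\pi_J$ span the same subspace as the $\alpha_{W_j}$ with $j\in J$.
The localization defined by this subspace has rank $|J|$. It meets only $|J|$
blocks by Proposition \ref{prop:basic}, so it equals $\pi_J$.
\end{proof}

\section{Freeness of nice Arrangements}
\label{sec:free}

\subsection{Deletion and Addition}

We begin with deletion; compare \cite[Prop.\ 3.4]{mmr}. Over $\BBR$ it is a direct
consequence of Proposition \ref{prop:closed}.

\begin{lemma}
\label{lem:deletion}
Let $\pi$ be nice for a real arrangement $\CA$, and let $H_0$ be safe. Then $\pi'$
is nice for $\CA'$.
\end{lemma}

\begin{proof}
Independence is inherited. Let $X\in L(\CA')\setminus\{V\}$. A singleton block of
$\pi_X$ other than $\{H_0\}$ is also a singleton block of $\pi'_X$. So suppose that
$\{H_0\}$ is a block of $\pi_X$. As $H_0$ is safe, the other blocks of $\pi_X$ form
a closed set. By Proposition \ref{prop:closed}, $\CA'_X$ has smaller rank than
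$\CA_X$. This contradicts $X\in L(\CA')$.
\end{proof}

The addition theorem for nice and free arrangements in \cite{hogeroehrle} assumes
that $\CA''$ is free. That hypothesis can be dropped. This is a case of Abe's
theorem \cite{abe} that addition is combinatorial, and we give a short direct
proof.

\begin{proposition}
\label{prop:addition}
Let $\pi$ be nice for an arrangement $\CA$ over any field, and let $H_0$ be safe.
If $\pi'$ is nice for $\CA'$ and $\CA'$ is free, then $\CA$ is free.
\end{proposition}

\begin{proof}
We may assume that $\BBK$ is algebraically closed, that $\CA$ is essential, and
that $H_0\in\pi_1$. Put $\alpha=\alpha_{H_0}$ and $\overline S=S/\alpha S$. For
$Y\in\CA''$, let $\beta_Y\in\overline S$ be a defining form of $Y$, and put
\[
b:=\prod_{Y\in\CA''}\beta_Y^{\,|\CA'_Y|-1}.
\]
By \eqref{eq:safe}, $\deg b=|\CA'|-|\CA''|=a_1-1$. For $\theta\in D(\CA')$, the image
of $\theta(\alpha)$ in $\overline S$ is divisible by $b$
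\cite[Prop.\ 4.41]{orlikterao}. We write it as $g(\theta)b$. Then
$\mathfrak a:=g(D(\CA'))$ is a homogeneous ideal of $\overline S$. We show by
induction on $\ell$ that $\mathfrak a=\overline S$.

If $a_1=1$, then $b=1$ and $\pi'$ has $\ell-1$ blocks. So the centre of $\CA'$ is a
line not contained in $H_0$. A constant derivation along this line is mapped by $g$
to a unit.

Let $a_1\ge2$, and suppose that $\mathfrak a\ne\overline S$. The module $D(\CA')$
has a homogeneous basis of degrees $a_1-1,a_2,\ldots,a_\ell$. One of
$a_2,\ldots,a_\ell$ equals $1$, so two basis elements have degree at most $a_1-1$.
Since $g$ lowers degrees by $a_1-1$ and takes no unit value, it kills both. Thus
$\mathfrak a$ is generated by at most $\ell-2$ homogeneous polynomials of positive
degree on the $(\ell-1)$-dimensional space $H_0$. They have a common zero $p\ne0$.

The localization $\CA_p$ has smaller rank, and together with $H_0$ it satisfies our
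hypotheses. By induction, there is a $\theta\in D(\CA'_p)$ with $\theta(\alpha)=b_p$
in $\overline S$, where $b_p$ is the product of those linear factors of $b$ that
vanish at $p$. Let $u$ be the product of the $\alpha_H$ with $p\notin H$. Then
$u\theta\in D(\CA')$ and $g(u\theta)\cdot(b/b_p)=u$ in $\overline S$. So $g(u\theta)$
does not vanish at $p$, a contradiction.

Hence $D(\CA')$ has a homogeneous basis $\theta_1,\ldots,\theta_\ell$ with
$g(\theta_1)=1$. Let $g_m\in S$ lift $g(\theta_m)$. Then $\alpha\theta_1$ and the
derivations $\theta_m-g_m\theta_1$, for $m\ge2$, lie in $D(\CA)$. They form a basis
by Saito's criterion.
\end{proof}

\subsection{Existence of safe Hyperplanes}

The Ceva condition allows us to fix the scale of the forms within each block.

\begin{lemma}
\label{lem:normal}
If $\pi$ satisfies the Ceva condition, then the forms can be scaled so that
$\alpha_H-\alpha_{H'}$ defines $K(H,H')$ for every pair $H\ne H'$ in a block. The
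converse also holds.
\end{lemma}

\begin{proof}
Fix $W$ in a block. For every other $H$ in that block, scale $\alpha_H$ so that
$\alpha_H-\alpha_W$ defines $K(H,W)$. Let $H,H',W$ be distinct. If they have rank
$2$, all three pairs point to the same hyperplane, and $\alpha_H-\alpha_{H'}$
defines it. If they have rank $3$, the Ceva condition places the form of $K(H,H')$
in
\[
\langle\alpha_H-\alpha_W,\ \alpha_{H'}-\alpha_W\rangle\cap
\langle\alpha_H,\alpha_{H'}\rangle=\langle\alpha_H-\alpha_{H'}\rangle .
\]
The converse holds because the three differences in a triple are linearly
dependent.
\end{proof}

\begin{theorem}
\label{thm:safe}
Let $\CA$ be a non-empty real arrangement with a nice partition $\pi$ satisfying
the Ceva condition. Then $\CA$ has a safe hyperplane.
\end{theorem}

\begin{proof}
We use induction on the rank $\ell$. Scale the forms as in Lemma \ref{lem:normal},
and identify each hyperplane with its form. Let $I$ be a strongly connected
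component of the digraph $\to$ which receives no arrow from outside. Its complement
$J$ is closed. If $|I|=1$, then every member of $\pi_I$ is safe. So assume that
$|I|\ge2$. Then no block in $I$ is a singleton.

Let $U\subseteq V^*$ be the span of $\pi_J$. By Proposition \ref{prop:closed}, the
members of $\CA$ in $U$ are exactly those of $\pi_J$, and $U$ has a basis with one
member in each block of $J$. By independence of $\pi$, we obtain:
\begin{equation}
\label{eq:modU}
\text{forms from distinct blocks in $I$ are linearly independent modulo $U$.}
\end{equation}
The set $I$ is not closed, since otherwise $\pi_I$ would be a localization without
a singleton block. Hence some pair in $\pi_I$ points into $\pi_J$, and in particular
$J\ne\varnothing$.

\emph{Step 1: Classes.}
Divide each block $\pi_i$ with $i\in I$ into \emph{classes} under congruence modulo
$U$. Two of its members lie in the same class if and only if they point into
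$\pi_J$. So the largest size $N$ of a class is at least $2$.

If $\alpha,\alpha'\in\pi_I$ are proportional modulo $U$, then they lie in one class.
Indeed, they lie in one block by \eqref{eq:modU}. If they were not congruent, then
$\alpha-\alpha'$ would define a member of another block in $I$ which is proportional
to $\alpha$ modulo $U$, contrary to \eqref{eq:modU}.

\emph{Step 2: Classes of size $N$.}
Let $\CC\subseteq\pi_i$ be a class of size $N$, and let $\mathcal E$ be another class
in $\pi_i$. The forms in the difference set $\mathcal E-\CC$ are congruent to each
other and non-zero modulo $U$, and each defines a member of $\pi_I$. By Step 1, these
members lie in a single class $\CC'$. Comparing modulo $U$, we find a single scalar
$\lambda\ne0$ with
\[
\mathcal E-\CC\subseteq\lambda\,\CC'.
\]
A non-empty finite subset of a real vector space is not invariant under a non-zero
translation. So $|\mathcal E|\ge2$ would give $|\mathcal E-\CC|>N\ge|\CC'|$. Therefore
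$\mathcal E=\{\alpha\}$ is a singleton, $|\CC'|=N$, and
\begin{equation}
\label{eq:transport}
\alpha-\CC=\lambda\,\CC'.
\end{equation}
Call $i\in I$ \emph{full} if $\pi_i$ contains a class of size $N$. We have shown that
this class, denoted $\CC_i$, is then unique, and that all other classes in $\pi_i$
have one element. We call the members of $\pi_i\setminus\CC_i$ \emph{isolated}.

\emph{Step 3: Every $i\in I$ is full.}
Since $I$ is strongly connected and contains a full index, it suffices to show that
a pair in a full block $\pi_i$ points into $\pi_J$ or into a full block. A pair in
$\CC_i$ points into $\pi_J$. A pair with exactly one isolated member points into a
full block by \eqref{eq:transport}.

Let $\alpha,\alpha'\in\pi_i$ be isolated, and take $\gamma\in\CC_i$. By
\eqref{eq:transport}, the forms $\alpha-\gamma$ and $\alpha'-\gamma$ define members
of $\CC_j$ and $\CC_{j'}$ for some full $j,j'$. The form $\alpha-\alpha'$ lies in
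their span. If they define the same hyperplane, then so does $\alpha-\alpha'$.
Otherwise they span a localization of rank $2$, which meets just two blocks. These
are $\pi_j$ and $\pi_{j'}$ if $j\ne j'$, and they are $\pi_j$ and a block in $J$ if
$j=j'$. In every case the claim follows.

\emph{Step 4: The centre.}
For $i\in I$, let $z_i:=\frac1N\sum_{\gamma\in\CC_i}\gamma$. Put
\[
Z:=\langle z_i\mid i\in I\rangle
\quad\text{and}\quad
\CB:=\{H\in\CA\mid\alpha_H\in Z\}.
\]
Then $\CB$ is a localization of rank at most $|I|<\ell$. By \eqref{eq:modU} we have
$Z\cap U=0$, so $\CB\subseteq\pi_I$. Averaging \eqref{eq:transport} shows that an
isolated form $\alpha\in\pi_i$ equals $z_i+\lambda z_j$ for some $j\in I$. Thus $\CB$
contains all isolated forms. Isolated forms exist, because there are arrows inside
$I$. So $\CB\ne\varnothing$.

By induction, some $K\in\CB$ is safe for the induced partition of $\CB$. Suppose that
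a pair $H,H'$ of $\CA$ points to $K$. Since $K\in\pi_I$ and $J$ is closed, the pair
lies in $\pi_i$ for some $i\in I$. It does not lie in $\CC_i$, so one of its members,
say $H$, is isolated and belongs to $\CB$. Then $\alpha_{H'}$ lies in the span of
$\alpha_H$ and $\alpha_K$, so $H'\in\CB$ as well. This contradicts the choice of $K$.
Hence $K$ is safe in $\CA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We use induction on $|\CA|$, the empty case being trivial. By Theorem
\ref{thm:safe}, there is a safe hyperplane $H_0$. By Lemma \ref{lem:deletion}, $\pi'$
is nice for $\CA'$. It inherits the Ceva condition, since no pair points to $H_0$.
Niceness and safety depend only on the intersection lattice. So if $\tilde\CA$ is an
arrangement over any field with $L(\tilde\CA)\cong L(\CA)$, then the corresponding
deletion of $\tilde\CA$ is free by induction, and $\tilde\CA$ is free by Proposition
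\ref{prop:addition}. The exponents are given by \eqref{eq:poincare}.
\end{proof}

\subsection{The Ceva Condition in Rank Three}

\begin{proof}[Proof of Theorem \ref{thm:rank3}]
Call a block in which the Ceva condition fails red. Let $\{H_0\}$ be a singleton
block, and call the third block blue. We work in the affine plane $\alpha_{H_0}=1$.
The red block has rank $3$, and we claim that the blue block has rank $3$ too.

If the blue block together with $H_0$ had rank $2$, then all red pairs would point
into one localization of rank $2$, and the Ceva condition would hold for the red
block. The only other way for the blue block to have rank less than $3$ is that it
consists of at least two lines through an affine point $p$. Exactly one red line
passes through $p$, and it meets the blue lines nowhere else. It therefore meets no
other red line in the affine plane. Then all red lines are parallel, which is absurd.
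This proves the claim. In particular, $a,b\ge3$.

Let there be $r$ red and $s$ blue lines. We show that $r\le s+2$, using only that the
red block has rank $3$; the reverse inequality then follows by symmetry. Choose
coherent forms. Applying Proposition \ref{prop:signs} to the direction of a red line,
we see that each red line can be oriented so that all blue forms increase along it.

Sweep the plane by the level lines of one blue form, and number the red lines in their
initial order. Each \emph{crossing}, that is, each point on at least two red lines,
reverses an increasing substring. For a crossing $q$, let $t(q)$ be the number of blue
forms that are non-negative at $q$. Since a blue line passes through every crossing,
$1\le t(q)\le s$, and $t$ increases strictly along each red line.

Consecutive reversals that involve no common line can be interchanged. So we may
perform the reversals in order of increasing $t$, and combine those with equal $t$ into
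one move. After at most $s$ moves, all non-parallel pairs are reversed. At most one
more move reverses each parallel class. The red lines are neither concurrent nor all
parallel, so at least two moves occur. Theorem \ref{thm:ungar} gives
$s+1\ge2\lfloor r/2\rfloor\ge r-1$.
\end{proof}

\subsection{Applications and Examples}

\begin{proof}[Proof of Corollary \ref{cor:free}]
If a nice partition violates the Ceva condition, then it does so in a localization of
rank $3$. The first assertion therefore follows from Theorems \ref{thm:free} and
\ref{thm:rank3} together with \eqref{eq:poincare}. Such a localization has at least
$7$ hyperplanes. In a simply laced Weyl arrangement, a localization of rank $3$ has type
$A_3$, $A_2\times A_1$ or $A_1^3$, and so has at most $6$ hyperplanes.
\end{proof}

For the partition attached to a maximal modular chain, the digraph $\to$ is acyclic.
The next example shows that the Ceva condition allows cycles of every length.

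\begin{example}
\label{ex:ring}
Let $d\ge2$, and let $T\subset\BBR\setminus\{0\}$ be a non-empty finite set with
$T=-T$. In the coordinates $z,x_1,\ldots,x_d$, put $x_{d+1}:=-x_1$ and consider the
blocks
\[
\pi_0=\{z\},\qquad
\pi_i=\{x_i-cz\mid c\in T\}\cup\{x_i-x_{i+1}\}\quad(1\le i\le d).
\]
Any choice of one form per block has only the trivial common zero. A localization
containing $z$ has the singleton block $\{z\}$. Suppose that a non-empty localization at
a point with $z=1$ has no singleton block. If it meets $\pi_i$, then $x_i\in T$ and
$x_{i+1}=x_i$, so it also meets the next block in cyclic order. Going round once gives
$x_1=-x_1\in T$, which is impossible. Hence $\pi$ is nice.

The forms are scaled as in Lemma \ref{lem:normal}, so the Ceva condition holds, and
$1\to2\to\cdots\to d\to1$. The arrangement is free with exponents
$1,|T|+1,\ldots,|T|+1$. For $d=2$ and $T=\{\pm1\}$ we recover the arrangement
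$\mathcal D_3^1$ discussed in \cite{hogeroehrle}, which is not supersolvable.
\end{example}

\begin{example}
\label{ex:notceva}
The partition
\[
\{z\},\qquad \{x,\ x-z,\ x+z,\ x-y\},\qquad \{y-z,\ y+z,\ x+y\}
\]
is nice. The triple $x$, $x-z$, $x-y$ points to $z$, $x+y$ and $y-z$, which are linearly
independent. So the Ceva condition fails, with $(a,b)=(3,4)$. However, $\ker x$ is safe,
and deleting it leaves the case $d=2$, $T=\{\pm1\}$ of Example \ref{ex:ring}. The
arrangement is thus free by Proposition \ref{prop:addition}. So the Ceva condition is not
necessary for freeness.
\end{example}

\begin{remark}
\label{rem:open}
Lemma \ref{lem:deletion} and Proposition \ref{prop:addition} do not use the Ceva
condition. Consequently, every real nice arrangement is free provided that every nice
partition of a non-empty real arrangement has a safe hyperplane. We do not know whether
this is so, even in rank $3$. By Theorems \ref{thm:safe} and \ref{thm:rank3}, a partition
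without a safe hyperplane must violate the Ceva condition in a localization with block
sizes $1,a,b$, where $3\le a\le b\le a+2$.

Over $\mathbb C$, safe hyperplanes need not exist. The reflection arrangement of
$G(3,3,3)$ is nice with block sizes $1,4,4$, and each of its restrictions to a hyperplane
has four elements \cite{hogeroehrle}. So \eqref{eq:safe} never holds for it, although it is
free. An answer to Terao's question over $\mathbb C$ cannot rest on deletion alone.
\end{remark}

\end{document}
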